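\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\title[The FBI characterization of wave-front sets of hyperfunctions]{A short proof of the FBI characterization of wave-front sets of hyperfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Teo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RN}{\R^N}
\newcommand{\CN}{\C^N}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
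\newcommand{\EM}{\mathcal{E}^{\{M\}}}
\newcommand{\DM}{\mathcal{D}'^{\{M\}}}
\newcommand{\MS}{\mathfrak{M}(\mathcal{S})}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Hoepfner and Ragognette showed that the generalized FBI transforms of Berhanu and Hounie characterize the wave-front sets of a hyperfunction relative to real-analytic, smooth and Denjoy--Carleman functions, distributions and ultradistributions. We give a short proof of all five characterizations. It rests on an exact, absolutely convergent inversion formula whose kernel is localized in space, and it uses neither complex frequencies nor any earlier theorem on wave-front sets. The same estimates and a finite Neumann series give the elliptic regularity theorem for the five sheaves.
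\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the theorem of Hoepfner and Ragognette \cite{HR} that describes the microlocal regularity of a hyperfunction $u$ through the transform
\[
\F\mu(\tau,\xi)=\mu_w\big(e^{i(\tau-w)\cdot\xi-|\xi|p(\tau-w)}\big).
\]
Here $\mu$ is an analytic functional representing $u$, and $p$ is a positive elliptic homogeneous polynomial of any degree $2k$. Let $\Sh$ be one of the sheaves $C^\omega$, $C^\infty$, $\EM$, $\D'$, $\DM$. The theorem asserts that $(x_0,\xi_0)\notin WF_\Sh(u)$ exactly when $\F\mu$ has the decay or growth proper to $\Sh$ in a conic neighborhood of $(x_0,\xi_0)$. The five cases are \cite[Theorems 4.4 and 6.1--6.4]{HR}, and they are gathered in Theorem~\ref{main} below.

As in \cite{HR}, we reconstruct $\mu$ from $\F\mu$ and cut the domain of integration into pieces, only one of which matters at $(x_0,\xi_0)$. The difference lies in the reconstruction. The formula used in \cite{HR} superposes damped plane waves $e^{i(x-\tau)\cdot\xi-\epsilon|\xi|^2}$, which do not decay in $x-\tau$. To let $\epsilon\to0$ in each piece one has to deform $\xi$ into the complex domain, treat distant $\tau$ by a normal family argument, and account for the terms created on the edges of the cones. This is the longest part of the proof \cite[Sections 5.2--5.4]{HR}. We superpose instead the wave packets
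\begin{equation}\label{packet}
|\xi|^{\frac N{2k}}\Big(1+\frac{i}{2k}\frac{\xi}{|\xi|}\cdot\nabla p(x-\tau)\Big)e^{i(x-\tau)\cdot\xi-|\xi|p(x-\tau)}.
\end{equation}
The divergence theorem shows that they invert $\F$ exactly. They are exponentially small when $x$ is away from $\tau$, so every piece can be estimated by taking absolute values. The opposite implication becomes shorter too. The transform of a boundary value is estimated on one fixed translate of $\RN$, and one integration by parts lemma replaces the theorems that \cite{HR} imports from \cite{BH,Furdos}.

Our estimates tolerate a bounded holomorphic amplitude in the transform. As an application we obtain, for differential operators $P$ with real-analytic coefficients,
\[
WF_\Sh(u)\subset WF_\Sh(Pu)\cup\Char P.
\]
For $\Sh=C^\omega$ this is Sato's theorem \cite[Theorem 9.5.1]{H}. For $C^\infty$, $\EM$ and $\D'$ it is proved in \cite[Section 7]{HR} with analytic pseudodifferential operators, extension theorems for holomorphic solutions and the corresponding result for distributions. We need none of these, and the proof also covers $\DM$.

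The use of Gaussian transforms to detect analytic singularities goes back to Bros and Iagolnitzer, and Bony \cite{Bony} showed that it agrees with the definitions of Sato and H\"ormander; see \cite{Sj} and, for hyperfunctions, \cite[Section 9.6]{H} and \cite{CT}. Phases of higher degree were introduced by Berhanu and Hounie \cite{BH}, and were applied to ultradifferentiable classes in \cite{HM,Furdos,FNRS}. Microfunctions that come from distributions and ultradistributions were studied in \cite{BS,Eida}.

Several of our tools have classical models. For $p(x)=|x|^2$ the amplitude in \eqref{packet} is the Jacobian of $\xi\mapsto\xi+i|\xi|(x-\tau)$. This Jacobian appears in the curvilinear wave expansion of the delta function \cite{SKK} and in the Gaussian inversion formulas of \cite[Section 9.6]{H} and \cite[Chapter IX]{T}; see also \cite{SB}. Those formulas are the closest precedents of Proposition~\ref{inversion}, which we have not seen stated for general $p$. The Taylor sum in Lemma~\ref{parts} is the device of \cite[Theorem 3.1.15]{H}. The series in Section~\ref{secElliptic} follows the proof of \cite[Theorem 8.6.1]{H}, truncated as is usual for analytic symbols \cite{Sj}.

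Section~\ref{secPrelim} fixes the setting. Section~\ref{secFBI} contains the estimates for the transform and the inversion formula. The main theorem is stated in Section~\ref{secMicro} and proved in Section~\ref{secProof}, and Section~\ref{secElliptic} treats elliptic regularity. The Denjoy--Carleman notation and the elementary inequalities that go with it are in Appendix~\ref{app}.

We write $B_r(x)$ and $B_r^\C(x)$ for open balls in $\RN$ and $\CN$, and $\one_W$ for the characteristic function of $W$. For $\xi\neq0$ we put $\theta=\xi/|\xi|$. The letters $C,c$ stand for positive constants that may change from line to line.

\section{Preliminaries}\label{secPrelim}

For a compact set $K\subset\RN$ let $K_\delta=\{z\in\CN:\dist(z,K)<\delta\}$.

\begin{Def}[Analytic functionals]
A linear form $\mu$ on $\OO(\CN)$ is \emph{carried by} $K$, written $\mu\in\OO'(K)$, if for every $\delta>0$ there is $C_\delta$ such that
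\begin{equation}\label{carried}
|\mu(h)|\le C_\delta\sup_{K_\delta}|h|,\qquad h\in\OO(\CN).
\end{equation}
\end{Def}

By the Hahn--Banach theorem such a $\mu$ is given, for each $\delta$, by a measure with compact support in $K_\delta$. Compactly supported integrable functions, distributions and ultradistributions act on entire functions and are carried by their supports.

Let $W$ be a ball with outer unit normal $\mathbf n$, and let $g$ be holomorphic near $\overline W+i[0,1]y$. Differentiating $\int_Wg(x+isy)\dd x$ in $s$ and using the divergence theorem, we get
\begin{equation}\label{stokes}
\int_Wg(x+iy)\dd x-\int_Wg(x)\dd x=i\int_0^1\!\!\int_{\del W}g(x+isy)\,(y\cdot\mathbf n)\dd S\dd s.
\end{equation}

Fix a real homogeneous polynomial $p$ of degree $2k\ge2$ that is positive on $\RN\setminus\{0\}$, and set
\[
\lambda=\frac1{2k},\qquad E(z,\xi)=e^{iz\cdot\xi-|\xi|p(z)}.
\]
Take $0<a<\min_{|x|=1}p(x)$. On the unit sphere of $\CN$ the function $\Re p(x+iy)-a|x|^{2k}$ is bounded, and it is positive near $y=0$. So it is at least $-A|y|^{2k}$ for some $A>0$, on the sphere and then everywhere by homogeneity. Hence
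\begin{equation}\label{basic}
|E(x+iy,\xi)|\le\exp\big(-y\cdot\xi+|\xi|(A|y|^{2k}-a|x|^{2k})\big),\qquad x,y,\xi\in\RN.
\end{equation}

\section{The generalized FBI transform and its inverse}\label{secFBI}

\subsection{Estimates for the transform}

Let $\U\subset\CN$ be a bounded open set. By an \emph{amplitude} we mean an entire function $b$ with $|b|\le1$ on $\U$.

\begin{Def}[Generalized FBI transform]
For an analytic functional $\mu$ and $\tau,\xi\in\RN$ put
\[
\F\mu(\tau,\xi)=\mu_w\big(E(\tau-w,\xi)\big),\qquad
\F^*\mu(\tau,\xi)=\sup_b\big|\mu_w\big(b(w)E(\tau-w,\xi)\big)\big|,
\]
the supremum being over all amplitudes.
\end{Def}

Up to a constant factor, $\F$ is the transform $\F_p$ of \cite{HR}. Clearly $|\F\mu|\le\F^*\mu$, and $\F^*$ is subadditive in $\mu$. Until Section~\ref{secElliptic} one may take for $\U$ any large ball.

\begin{Lem}\label{local}
Let $K\subset\RN\cap\U$ be compact.
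\begin{enumerate}
\item[(a)] If $\mu\in\OO'(K)$, then $\F^*\mu\le C_\epsilon e^{\epsilon|\xi|}$ on $\R^{2N}$ for every $\epsilon>0$.
\item[(b)] Given $d>0$ there are $\delta,c>0$ such that every $\mu$ satisfying \eqref{carried} for this $\delta$ has $\F^*\mu(\tau,\xi)\le C_\delta e^{-c|\xi|}$ whenever $\dist(\tau,K)\ge d$.
\item[(c)] There is $C$ such that, for all amplitudes $b$, all $x\in K$ and all $\tau,\xi\in\RN$,
\[
\big|\del_x^\alpha\big(b(x)E(\tau-x,\xi)\big)\big|\le C^n(n+|\xi|)^n,\qquad n=|\alpha|.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For (a) and (b), insert \eqref{basic} in \eqref{carried} with $\delta$ small. Part (c) is clear for $n=0$. For $n\ge1$ use Cauchy's inequality on the polydisc with center $x$ and radius $\rho n/(n+|\xi|)$, where $\rho$ is small and fixed. There $|bE|\le e^{(1+A)n}$ by \eqref{basic}, and $\alpha!\le n^n$.
\end{proof}

\begin{Lem}\label{parts}
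Let $W$ be a ball with $\overline W\subset\U$ and let $V\subset\subset W$. There is $C$ such that, for all $f\in C^\infty(\overline W)$, $n\ge0$, $\tau\in V$ and $\xi\ne0$,
\begin{equation}\label{smooth}
\F^*(\one_Wf)(\tau,\xi)\le C^{n+1}\,n!\,|\xi|^{-n}[f]_n,\qquad\text{where }[f]_n=\max_{|\alpha|\le n}\sup_W\frac{|\del^\alpha f|}{|\alpha|!}.
\end{equation}
Consequently, in the notation of Appendix~\ref{app}, for every $r\ge1$,
\begin{equation}\label{DC}
\F^*(\one_Wf)(\tau,\xi)\le C\|f\|_{r,\overline W}\,e^{-M(|\xi|/(Cr))}.
\end{equation}
\end{Lem}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Put $h(w)=b(w)E(\tau-w,\xi)$. By \eqref{basic} there is $\rho\in(0,1/(2N))$ such that
\[
|h(x-is\theta)|\le e^{-|\xi|(s/2+a|\tau-x|^{2k})},\qquad x\in\overline W,\ 0\le s\le\rho.
\]
Let $I_j(s)=\int_W(i\theta\cdot\del)^jf(x)\,h(x-is\theta)\dd x$. Integration by parts gives $I_j'=I_{j+1}+J_j$, where $J_j$ is an integral over $\del W$. Since $V$ is away from $\del W$, for $j\le n$ we have
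\[
|I_j(s)|\le CN^jj!\,[f]_n\,e^{-s|\xi|/2},\qquad|J_j(s)|\le CN^jj!\,[f]_n\,e^{-c|\xi|}.
\]
Now integrate over $[0,\rho]$ the telescoping identity
\[
\frac{\mathrm d}{\mathrm ds}\sum_{j<n}\frac{(-s)^j}{j!}I_j(s)=\frac{(-s)^{n-1}}{(n-1)!}I_n(s)+\sum_{j<n}\frac{(-s)^j}{j!}J_j(s).
\]
The result is $|I_0(0)|\le C[f]_n\big(e^{-c|\xi|}+n!\,(2N/|\xi|)^n\big)$. As $e^{-c|\xi|}\le n!\,(c|\xi|)^{-n}$, this proves \eqref{smooth}. Finally $M_n/n!$ is nondecreasing, so $n!\,[f]_n\le r^nM_n\|f\|_{r,\overline W}$, and the infimum over $n$ gives \eqref{DC}.
\end{proof}

\subsection{The inversion formula}

Let $\gamma^{-1}=(2\pi)^N\int_{\RN}e^{-2p}\dd x$. For $\xi\neq0$ and $\phi\in C_c^\infty(\RN)$ define
\[
G(z,\xi)=\gamma|\xi|^{\lambda N}\big(1+i\lambda\,\theta\cdot\nabla p(z)\big)E(z,\xi),\qquad
\G\phi(\tau,\xi)=\int G(x-\tau,\xi)\phi(x)\dd x.
\]
Since $p$ is even, $E(x-\tau,\xi)=E(\tau-x,-\xi)$. For $\tau$ in a bounded set the polynomial factor in $G(x-\tau,\xi)$ is a fixed multiple of an amplitude, and so
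\begin{equation}\label{GF}
|\G\phi(\tau,\xi)|\le C|\xi|^{\lambda N}\F^*\phi(\tau,-\xi).
\end{equation}
Moreover, for $|y|\le1$ and $d\ge0$,
\begin{equation}\label{L1}
\int_{|x|\ge d}|G(x+iy,\xi)|\dd x\le C\kappa(\xi)\exp\big(-y\cdot\xi+|\xi|(A|y|^{2k}-\tfrac a2d^{2k})\big),
\end{equation}
where $\kappa(\xi)=1+|\xi|^{\lambda-1}$ is locally integrable. This follows from \eqref{basic}, because the integral of $|\xi|^{\lambda N}(1+|x|^{2k-1})e^{-a|\xi||x|^{2k}/2}$ in $x$ is at most $C\kappa(\xi)$, by scaling.

The choice of $G$ is explained by the following identity.

\begin{Lem}\label{identity}
Let $\Phi=\gamma\,e^{-p}*e^{-p}$, a Schwartz function with $\Phi(0)=(2\pi)^{-N}$. For $x\in\RN$ and $t>0$,
\begin{equation}\label{key}
\int_{|\xi|<t}\int_{\RN}G(x-\tau,\xi)E(\tau,\xi)\dd\tau\dd\xi=\Phi(t^\lambda x)\int_{|\xi|<t}e^{ix\cdot\xi}\dd\xi.
\end{equation}
\end{Lem}

\begin{proof}
Write $\Phi_t(x)=\Phi(t^\lambda x)$. By homogeneity $\Phi_t=\gamma t^{\lambda N}e^{-tp}*e^{-tp}$. Since $e^{-tp}\nabla p=-t^{-1}\nabla e^{-tp}$, for $|\xi|=t$ the inner integral on the left equals
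\[
e^{ix\cdot\xi}\Big(\Phi_t(x)-\frac{i\lambda}t\,\theta\cdot\nabla\Phi_t(x)\Big).
\]
On the other hand $\del_t\Phi_t=(\lambda/t)\,x\cdot\nabla\Phi_t$, and the divergence theorem gives
\[
x\int_{|\xi|<t}e^{ix\cdot\xi}\dd\xi=-i\int_{|\xi|=t}\theta\,e^{ix\cdot\xi}\dd S.
\]
Thus the two sides of \eqref{key} have the same derivative in $t$. Both tend to $0$ as $t\to0$.
\end{proof}

\begin{Pro}[Inversion formula]\label{inversion}
Let $\mu\in\OO'(K)$, let $W\supset K$ be an open ball, and let $\chi\in C_c^\infty(\RN)$ equal $1$ on $W$. For every entire function $h$,
\begin{equation}\label{inv}
\mu(h)=\iint_{\R^{2N}}\F\mu(\tau,\xi)\,\G(\chi h)(\tau,\xi)\dd\tau\dd\xi,
\end{equation}
and the integral converges absolutely.
\end{Pro}

\begin{proof}
Put $\phi=\chi h$, choose a ball $V$ with $K\subset V\subset\subset W$, and consider
\[
H(w)=\iint_{\R^{2N}}E(\tau-w,\xi)\,\G\phi(\tau,\xi)\dd\tau\dd\xi.
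\]
For $\tau\in V$ we have $|\G\phi|\le Ce^{-c|\xi|}$. Indeed, by \eqref{GF} it suffices to apply \eqref{DC} with $M_n=n!$ to $\one_Wh$, and Lemma~\ref{local}(b) to $(\chi-\one_W)h$. Also $\int|\G\phi|\dd\tau\le C\kappa(\xi)$ by \eqref{L1}. If $\delta$ is small and $w\in K_\delta$, then \eqref{basic} bounds $|E(\tau-w,\xi)|$ by $e^{c|\xi|/2}$ for $\tau\in V$, and by $e^{-c'|\xi|}$ with $c'>0$ for $\tau\notin V$. So the integrand has an integrable majorant independent of $w\in K_\delta$, and $H$ is holomorphic in $K_\delta$.

Let $w\in K_\delta$ be real and put $\phi_t(x)=\phi(x+w)\Phi(t^\lambda x)$. By Lemma~\ref{identity}, $H(w)$ is the limit of $\int_{|\xi|<t}\widehat{\phi_t}\dd\xi$ as $t\to\infty$. The integral of $\widehat{\phi_t}$ over $\RN$ is $(2\pi)^N\phi_t(0)=\phi(w)$. Since $\lambda\le1/2$, we have $|\widehat{\phi_t}(\xi)|\le C_nt^{n/2}|\xi|^{-n}$ for $t\ge1$. Taking $n>2N$ shows that the integral over $|\xi|\ge t$ tends to $0$.

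Thus $H=h$ at the real points of $K_\delta$. As $K_\delta$ is a union of balls with real centers, $H=h$ in $K_\delta$. Represent $\mu$ by a measure in $K_\delta$ and apply Fubini's theorem.
\end{proof}

\section{Microlocal regularity of hyperfunctions}\label{secMicro}

\subsection{Hyperfunctions and boundary values}

We use only the facts that enter the definitions; see \cite[Sections 9.1 and 9.2]{H}, \cite{CT} and, for ultradistributions, \cite{Ko}.

Each $\mu\in\OO'(K)$ defines a hyperfunction on $\RN$, which vanishes in an open set $W$ if and only if $\mu\in\OO'(K\setminus W)$. We say that $\mu$ \emph{represents} $u$ in $W$ if this hyperfunction equals $u$ in $W$. If $u\in\mathcal B(\Omega)$ and $U\subset\subset\Omega$, then $u$ is represented in $U$ by some $\mu\in\OO'(\overline U)$. A distribution or ultradistribution $v$ is represented in $W$ by $\chi v$, where $\chi$ is any test function of the appropriate class that equals $1$ on $W$. If $v$ is continuous on the compact set $\overline W$, it is also represented by $\one_Wv$.

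Let $\Gamma\subset\RN\setminus\{0\}$ be an open convex cone and let $f$ be holomorphic in the wedge
\[
\mathcal W_\delta(U;\Gamma)=\{x+iy:x\in U,\ y\in\Gamma,\ |y|<\delta\}.
\]
For a ball $W\subset\subset U$ put $\mu^y_{f,W}(h)=\int_W(fh)(x+iy)\dd x$. By \cite[Theorem II.1.1]{CT} there is $\mu_{f,W}\in\OO'(\overline W)$ such that, for each $\epsilon>0$ and all sufficiently small $y\in\Gamma$,
\begin{equation}\label{bv}
|\mu_{f,W}(h)-\mu^y_{f,W}(h)|\le C_{\epsilon,y}\sup_{(\del W)_\epsilon}|h|,\qquad h\in\OO(\CN).
\end{equation}
The \emph{boundary value} $\bb f$ is the hyperfunction represented in each such $W$ by $\mu_{f,W}$. If $f$ extends holomorphically to a neighborhood of $\overline W$, then \eqref{stokes} and \eqref{bv} show that $\bb f$ is the real-analytic function $f$ in $W$.

\begin{Def}[Wave-front set relative to $\Sh$, \cite{HR}]
Let $\Sh$ be a subsheaf of $\mathcal B$, $u\in\mathcal B(\Omega)$, $x_0\in\Omega$ and $\xi_0\ne0$. A cone is \emph{opposite} to $\xi_0$ if $y\cdot\xi_0<0$ for all of its points $y$. We write $(x_0,\xi_0)\notin WF_\Sh(u)$ if in some neighborhood $U$ of $x_0$ there is a finite decomposition
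\begin{equation}\label{WF}
u=v+\sum_j\bb f_j,\qquad v\in\Sh(U),\quad f_j\in\OO(\mathcal W_\delta(U;\Gamma_j)),
\end{equation}
in which the $\Gamma_j$ are open convex cones opposite to $\xi_0$.
\end{Def}

\subsection{The characterization}

A function $\psi(\tau,\xi)\ge0$ satisfies \emph{condition $\MS$} in $V\times\Gamma$ if it obeys there the corresponding estimate below.
\[
\begin{array}{lll}
\Sh=C^\omega:&\psi\le Ce^{-c|\xi|}&\text{for some }C,c>0;\\[2pt]
\Sh=C^\infty:&\psi\le C_q(1+|\xi|)^{-q}\quad&\text{for every }q;\\[2pt]
\Sh=\EM:&\psi\le Ce^{-M(c|\xi|)}&\text{for some }C,c>0;\\[2pt]
\Sh=\D':&\psi\le C(1+|\xi|)^q&\text{for some }C,q;\\[2pt]
\Sh=\DM:\quad&\psi\le C_Le^{M(L|\xi|)}&\text{for every }L>0.
\end{array}
\]
The sequence $M$ is as in Appendix~\ref{app}, and it may be quasianalytic except in the last line. Each condition is stable under sums and constant multiples. Each holds for $Ce^{-c|\xi|}$, because $0\le M(t)\le t$. The first line is the case $M_n=n!$ of the third, so it needs no separate treatment.

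\begin{Teo}[Hoepfner--Ragognette]\label{main}
Let $\Sh$ be one of the five sheaves above, $u\in\mathcal B(\Omega)$, $x_0\in\Omega$ and $\xi_0\in\RN\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(x_0,\xi_0)\notin WF_\Sh(u)$.
\item[(ii)] The point $x_0$ has an open neighborhood $U\subset\subset\Omega$ with this property: whenever $\mu\in\OO'(\overline U)$ represents $u$ in $U$ and $V\subset\subset U$ is an open neighborhood of $x_0$, the function $|\F\mu|$ satisfies $\MS$ in $V\times\Gamma$ for some conic neighborhood $\Gamma$ of $\xi_0$.
\item[(iii)] For some open neighborhoods $V\subset\subset U$ of $x_0$, some $\mu\in\OO'(\overline U)$ representing $u$ in $U$ and some conic neighborhood $\Gamma$ of $\xi_0$, the function $|\F\mu|$ satisfies $\MS$ in $V\times\Gamma$.
\end{enumerate}
\end{Teo}

Statements (ii) and (iii) are the conditions $(\mathfrak R_1^\Sh)$ and $(\mathfrak R_2^\Sh)$ of \cite{HR}.

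\section{Proof of Theorem~\ref{main}}\label{secProof}

Clearly (ii) implies (iii). Conversely, let $V$ and $\mu$ be as in (iii). Any other representative of $u$ in $V$ differs from $\mu$ by a functional carried outside $V$. By Lemma~\ref{local}(b), statement (ii) holds with $V$ in the role of $U$. It remains to prove that (i) and (iii) are equivalent.

\subsection{From regularity to estimates}

The next result contains the implication (i)$\Rightarrow$(iii).

\begin{Pro}\label{direct}
Let $x_0\in K\subset\RN\cap\U$ and let $\mu\in\OO'(K)$ represent $u$ near $x_0$. If $(x_0,\xi_0)\notin WF_\Sh(u)$, then $\F^*\mu$ satisfies $\MS$ in $V\times\Gamma$ for some neighborhood $V$ of $x_0$ and some conic neighborhood $\Gamma$ of $\xi_0$.
\end{Pro}

\begin{proof}
Take small balls $V\subset\subset W$ centered at $x_0$. By \eqref{WF},
\[
\mu=\nu+\sum_j\mu_{f_j,W}+\mu',
\]
where $\nu=\one_Wv$ if $\Sh$ is a sheaf of functions, $\nu=\chi v$ with a cutoff $\chi$ supported close to $\overline W$ otherwise, and $\mu'$ is carried by a compact subset of $(\RN\cap\U)\setminus W$. Let $\tau\in V$. By Lemma~\ref{local}(b), $\F^*\mu'$ decays exponentially.

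For each $j$ fix $y\in\Gamma_j$ so small that $y\cdot\xi_0+A|y|^{2k}|\xi_0|<0$. This is possible along any ray of $\Gamma_j$, because $2k>1$. Taking $y$ smaller on that ray, we also have $\overline W+iy\subset\U$, and $\F^*(\mu_{f_j,W}-\mu^y_{f_j,W})$ decays exponentially by \eqref{bv} and Lemma~\ref{local}(b). By \eqref{basic},
\[
\F^*\mu^y_{f_j,W}(\tau,\xi)\le Ce^{y\cdot\xi+A|y|^{2k}|\xi|}\le Ce^{-c|\xi|}
\]
for $\xi$ in a conic neighborhood of $\xi_0$.

Finally, $\F^*\nu$ satisfies $\MS$ in $V\times\RN$. For $C^\infty$ and $\EM$ this is Lemma~\ref{parts}. For $\D'$ it follows from Lemma~\ref{local}(c), since $\nu$ has finite order. For $\DM$ let $L>0$ and let $K'\subset\U$ be a compact neighborhood of $\supp\nu$ in $\RN$. Lemma~\ref{local}(c) and \eqref{A1} give an $r$ such that $\|bE(\tau-\cdot,\xi)\|_{r,K'}\le e^{M(L|\xi|)}$ for all amplitudes $b$. Hence $\F^*\nu\le C_re^{M(L|\xi|)}$.
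\end{proof}

\subsection{Decomposition of an analytic functional}

Let $\mu$, $K$, $W$ and $\chi$ be as in Proposition~\ref{inversion}. For a Borel set $X\subset\R^{2N}$ let $\mu_X(h)$ be the integral in \eqref{inv} taken over $X$. We need two kinds of pieces.

\begin{Lem}\label{cone}
Let $\Gamma\subset\RN\setminus\{0\}$ be an open convex cone, and suppose that for some $c_0>0$
\begin{equation}\label{dual}
y\cdot\xi\ge c_0|y||\xi|\qquad\text{for all }y\in\Gamma,\ (\tau,\xi)\in X.
\end{equation}
Then
\[
f_X(z)=\iint_XG(z-\tau,\xi)\,\F\mu(\tau,\xi)\dd\tau\dd\xi
\]
is holomorphic in some wedge $\mathcal W_\delta(\RN;\Gamma)$, and $\mu_X$ represents $\bb f_X$ in $W$. If $|\tau-x_0|$ is bounded away from $0$ on $X$, then $\bb f_X$ is real-analytic near $x_0$.
\end{Lem}

\begin{proof}
Let $g(z,\xi)$ be the integral in $\tau$, an entire function of $z$. By \eqref{L1} and Lemma~\ref{local}(a), if $|y|\le1$ and $|x-\tau|\ge d\geq0$ on $X$, then for every $\epsilon>0$
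\begin{equation}\label{g}
|g(x+iy,\xi)|\le C_\epsilon\kappa(\xi)\exp\big(-y\cdot\xi+|\xi|(\epsilon+A|y|^{2k}-\tfrac a2d^{2k})\big).
\end{equation}
With $d=0$ this shows that $f_X=\int g\dd\xi$ is holomorphic where $y\in\Gamma$, $|y|<1$ and $A|y|^{2k-1}<c_0$. With $d>0$ it gives the last assertion.

Next, $|g(x+iy,\xi)|\le C\kappa(\xi)e^{-c|\xi|}$ for $x\notin W$ and $y$ small. Indeed, choose a ball $V$ with $K\subset V\subset\subset W$. The contribution of $\tau\in V$ is estimated as in \eqref{g} with $d>0$, and for $\tau\notin V$ the factor $\F\mu$ decays exponentially by Lemma~\ref{local}(b). For small $y\in\Gamma$, Fubini's theorem and \eqref{stokes} give
\begin{align*}
\mu_X(h)-\mu^y_{f_X,W}(h)=\int_{\RN}\bigg(&\int_{\RN\setminus W}\chi(x)h(x)g(x,\xi)\dd x\\
&-i\int_0^1\!\!\int_{\del W}h(x+isy)g(x+isy,\xi)(y\cdot\mathbf n)\dd S\dd s\bigg)\dd\xi.
\end{align*}
The right side is bounded by a constant times the supremum of $|h|$ within distance $|y|$ of $\supp\chi\setminus W$, a compact set containing $\del W$. Since $y$ is arbitrarily small, \eqref{bv} shows that $\mu_X-\mu_{f_X,W}$ is carried by that set.
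\end{proof}

\begin{Lem}\label{good}
Let $V$ be a bounded open set and $\Gamma$ an open cone. If $|\F\mu|$ satisfies $\MS$ in $V\times\Gamma$, then
\[
v(\phi)=\iint_{V\times\Gamma}\F\mu(\tau,\xi)\,\G\phi(\tau,\xi)\dd\tau\dd\xi
\]
defines an element $v$ of $\Sh(\RN)$.
\end{Lem}

\begin{proof}
For the sheaves of functions, $v(x)=\iint_{V\times\Gamma}G(x-\tau,\xi)\F\mu(\tau,\xi)\dd\tau\dd\xi$. By Lemma~\ref{local}(c), for $x$ in a compact set and $n=|\alpha|$,
\[
|\del^\alpha v(x)|\le C^{n+1}\iint_{V\times\Gamma}|\xi|^{\lambda N}(n+|\xi|)^n|\F\mu(\tau,\xi)|\dd\tau\dd\xi.
\]
Under $\mathfrak M(C^\infty)$ the right side is finite for every $n$, so $v$ is smooth. Under $\mathfrak M(\EM)$ it is at most $C^{n+1}M_n$, by \eqref{A1} and \eqref{A2}.

For the other two sheaves let $\phi$ be supported in a ball $W'\supset\overline V$, and let $\tau\in V$. By \eqref{GF} and Lemma~\ref{parts}, for all $n$ and all $r\ge1$,
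\[
|\G\phi|\le C_n|\xi|^{\lambda N}(1+|\xi|)^{-n}\|\phi\|_{C^n},\qquad
|\G\phi|\le C|\xi|^{\lambda N}e^{-M(|\xi|/(Cr))}\|\phi\|_{r,\overline{W'}}.
\]
Under $\mathfrak M(\D')$ the first bound, with $n>q+2N$, shows that $v$ is a distribution. Under $\mathfrak M(\DM)$ the second bound and \eqref{A2} give $|v(\phi)|\le C_r\|\phi\|_{r,\overline{W'}}$ for every $r$, so $v$ is an ultradistribution.
\end{proof}

\subsection{From estimates to regularity}

Assume (iii). Apply the preceding subsection with $K=\overline U$, choosing $\chi$ of class $\EM$ if $\Sh=\DM$. Shrink $\Gamma$ to an open circular cone about $\xi_0$ so narrow that $y\cdot\xi\ge|y||\xi|/2$ for $y,\xi\in\Gamma$.

If $\eta\notin\Gamma$ is a unit vector, then $y=\eta-\xi_0/|\xi_0|$ satisfies $y\cdot\eta>0>y\cdot\xi_0$. These inequalities persist under small changes of $y$ and $\eta$. By compactness of the sphere, $\RN\setminus\Gamma$ is therefore a disjoint union of Borel cones $\mathcal C_2,\dots,\mathcal C_\ell$ such that each $\RN\times\mathcal C_j$ satisfies \eqref{dual} for an open convex cone $\Gamma_j$ opposite to $\xi_0$. Partition $\R^{2N}$ into
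\[
X_0=V\times\Gamma,\qquad X_1=(\RN\setminus V)\times\Gamma,\qquad X_j=\RN\times\mathcal C_j\quad(2\le j\le\ell).
\]
By Proposition~\ref{inversion}, $\mu=\sum_{j=0}^\ell\mu_{X_j}$. The first term is $\chi v$, with $v\in\Sh(\RN)$ given by Lemma~\ref{good}. By Lemma~\ref{cone} the other terms represent $\bb f_{X_j}$ in $W$, and $\bb f_{X_1}$ is real-analytic near $x_0$. So near $x_0$
\[
u=\big(v+\bb f_{X_1}\big)+\sum_{j=2}^\ell\bb f_{X_j},
\]
which is a decomposition of the form \eqref{WF}. This proves (i), and the theorem.\qed

\section{Elliptic regularity}\label{secElliptic}

Let $P=P(x,D)$, $D=-i\del$, be a differential operator of order $m$ with real-analytic coefficients in $\Omega$, and let $\Char P$ be the zero set of its principal symbol $P_m$. Recall how $P$ acts on hyperfunctions: if $\mu$ represents $u$ in $U\subset\subset\Omega$ and is carried by $\overline U$, then $P\mu=\mu\circ{}^tP$ represents $Pu$ in $U$, and $P\,\bb f=\bb(Pf)$ locally.

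\begin{Teo}\label{elliptic}
Let $\Sh$ be one of the sheaves $C^\omega$, $C^\infty$, $\EM$, $\D'$, $\DM$. For every $u\in\mathcal B(\Omega)$,
\begin{equation}\label{ell}
WF_\Sh(u)\subset WF_\Sh(Pu)\cup\Char P.
\end{equation}
\end{Teo}

\begin{proof}
Let $(x_0,\xi_0)$ lie outside the right side. All balls below are centered at $x_0$. Write $t=|\xi|$ and $E=E(\tau-w,\xi)$, and let all operators act in $w$. Then $DE=-t\zeta E$ with $\zeta=\theta+i\nabla p(\tau-w)$. Since $\nabla p(0)=0$, there are a small $r\in(0,1)$ and a conic neighborhood $\Gamma$ of $\xi_0$ such that $\sigma=P_m(w,\zeta)$ is bounded away from $0$ for $w\in B^\C_{4r}$, $\tau\in B_r$ and $\xi\in\Gamma$. By the Leibniz rule,
\[
{}^tP\big(t^{-m}\sigma^{-1}gE\big)=(g-Rg)E,\qquad R=\sum_{j=1}^mt^{-j}R_j,
\]
where $R_j$ is a differential operator of order at most $j$ whose coefficients are holomorphic and bounded in $B^\C_{4r}$, uniformly in $\tau$ and $\xi$. For $1\le\Lambda\le rt$ and $3r\le s\le4r$, Cauchy's inequalities give
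\[
\sup_{B^\C_{s-\Lambda/t}}|Rg|\le C\sum_{j=1}^mt^{-j}(t/\Lambda)^j\sup_{B^\C_s}|g|\le\frac{Cm}\Lambda\sup_{B^\C_s}|g|.
\]
Fix $\Lambda\ge\max(1,2Cm)$. For $t\ge\Lambda/r$ let $n=\lfloor rt/\Lambda\rfloor$. Iterating, we find $|R^l1|\le2^{-l}$ in $B^\C_{3r}$ for $l\le n$. Hence $b=\sigma^{-1}\sum_{l<n}R^l1$ is uniformly bounded in $B^\C_{3r}$, and
\[
E=t^{-m}\,{}^tP(bE)+(R^n1)E.
\]

Let $\mu\in\OO'(\overline{B_r})$ represent $u$ in $B_r$, and take $\U=B^\C_{2r}$. By approximation with Taylor polynomials, $\mu$ and $P\mu$ act on $\OO(B^\C_{3r})$, and $\F^*$ does not change if amplitudes are taken from that space. Applying $\mu$ to the last identity we obtain
\[
|\F\mu|\le Ct^{-m}\F^*(P\mu)+2^{-n}\F^*\mu,\qquad\tau\in B_r,\ \xi\in\Gamma,\ t\ge\Lambda/r.
\]
The first term satisfies $\MS$ in a conic neighborhood of $(x_0,\xi_0)$ by Proposition~\ref{direct}. The second decays exponentially by Lemma~\ref{local}(a). For $t\le\Lambda/r$ the function $\F\mu$ is bounded. Theorem~\ref{main} now gives $(x_0,\xi_0)\notin WF_\Sh(u)$.
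\end{proof}

The transfer principle \cite[Corollary 7.3]{HR} follows by the argument given there.

\begin{Cor}
Let $\Sh$ be any subsheaf of $\D'$. If \eqref{ell} holds for all $u\in\D'(\Omega)$, then it holds for all $u\in\mathcal B(\Omega)$.
\end{Cor}

\begin{proof}
Let $(x_0,\xi_0)\notin WF_\Sh(Pu)\cup\Char P$. By Theorem~\ref{elliptic} for $\D'$, near $x_0$ we have $u=v+\sum\bb f_j$ with cones opposite to $\xi_0$ and, after a cutoff, $v\in\D'(\Omega)$. Then $Pv=Pu-\sum\bb(Pf_j)$ near $x_0$, so $(x_0,\xi_0)\notin WF_\Sh(Pv)$. By hypothesis $(x_0,\xi_0)\notin WF_\Sh(v)$, and hence $(x_0,\xi_0)\notin WF_\Sh(u)$.
\end{proof}

\section{Final comments}

The same decomposition shows that regularity in all directions is local regularity, as observed in \cite[Section 8.1]{HR}. Let $\Sh$ be one of the five sheaves and suppose that $WF_\Sh(u)$ has no point over $x_0$. By Proposition~\ref{direct} and compactness of the sphere, $|\F\mu|$ satisfies $\MS$ in $V\times\RN$ for some neighborhood $V$ of $x_0$. Apply Lemma~\ref{good} to $V\times\RN$, and apply Lemma~\ref{cone} to the sets $(\RN\setminus V)\times\mathcal C$, where $\mathcal C$ runs through a finite partition of $\RN$ into narrow cones. The latter pieces are real-analytic near $x_0$, so $u$ is a section of $\Sh$ near $x_0$.

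\appendix
\section{Denjoy--Carleman classes}\label{app}

We assume that $M_0=M_1=1$, that $M_n/n!$ is logarithmically convex, and that $M_{n+1}\le C_0H^{n+1}M_n$ for some $C_0,H\ge1$. This covers the regular sequences of \cite{HR} as well as $M_n=n!$. In particular $M_n/n!$ is nondecreasing and $M_n\ge n!$. Put
\[
\|f\|_{r,K}=\sup_\alpha\sup_K\frac{|\del^\alpha f|}{r^{|\alpha|}M_{|\alpha|}},\qquad M(t)=\sup_{n\ge0}\log\frac{t^n}{M_n}.
\]
A smooth function belongs to $\EM$ if for every compact $K$ some $\|f\|_{r,K}$ is finite. In the non-quasianalytic case $\EM$ contains cutoff functions. Then $\DM$ consists of the linear forms $v$ on compactly supported $\EM$ functions such that $|v(\phi)|\le C_{r,K}\|\phi\|_{r,K}$ for all $r$, all compact $K$ and all $\phi$ supported in $K$. If $v$ has compact support and $K$ is a neighborhood of it, estimates of the same form hold for all $\phi\in\EM$.

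We have $0\le M(t)\le t$. For $M_n=n!$ the class $\EM$ is $C^\omega$, and $e^{t/2}=\sum2^{-n}t^n/n!\le2e^{M(t)}$, so $\mathfrak M(\EM)$ is $\mathfrak M(C^\omega)$.

Since $n^n\le e^nM_n$ and $(Lt)^n\le M_ne^{M(Lt)}$, for every $L>0$ we have
\begin{equation}\label{A1}
(n+t)^n\le C_L^nM_ne^{M(Lt)},\qquad C_L=2\max(e,1/L).
\end{equation}
The bound on $M_{n+1}$ gives $te^{M(t)}\le C_0e^{M(Ht)}$, and hence $t^qe^{M(t)}\le C_0^qe^{M(H^qt)}$. Taking $q=2N$ and $L=cH^{-q}$, we see that for every $c>0$ there is $L>0$ with
\begin{equation}\label{A2}
\int_{\RN}|\xi|^{\lambda N}e^{M(L|\xi|)-M(c|\xi|)}\dd\xi<\infty.
\end{equation}

\end{document}
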